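\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{conj}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\m}{\mathcal}
\newcommand{\Prob}{\mathbb{P}}

\title{The Frankl--Kupavskii extension of the Erd\H os Matching Conjecture in a linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m(n,k,s,q)$ be the largest size of a family of $k$-element subsets of an $n$-element set in which any $s$ members cover at most $q$ elements. A conjecture of Frankl and Kupavskii, which in complementary form goes back to Frankl (1977), predicts this quantity for all parameters. It contains both the Erd\H{o}s Matching Conjecture and the Complete Intersection Theorem. We prove the conjecture whenever $\max\{n-k,(s-1)k\}\ge C(q-k)$, where $C$ is an absolute constant, and for $s\ge3$ we find all extremal families in this range. In particular, the conjecture holds for every $q$ once $n\ge Csk$. We also obtain a complete intersection theorem for $r$-wise $t$-intersecting $k$-uniform families, for all $r$ and $t$, in the range $n\ge k+C(k-t)/(r-1)$.
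\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$, and $\binom{X}{k}$ stands for the family of $k$-element subsets of $X$. An {\it $s$-matching} is a collection of $s$ pairwise disjoint sets.

Two problems of Erd\H{o}s ask how large a family with no $s$-matching can be. In the non-uniform one, first studied by Kleitman \cite{Kl}, the family lies in $2^{[n]}$. After the work of Kupavskii and Sokolov \cite{KS} and of Chi and Wang \cite{CW}, this problem was solved in \cite{CKSW} for $s$ large in terms of $n/s$. These proofs rest on results about the uniform problem, in which the family lies in $\binom{[n]}{k}$. Its answer is predicted by the Erd\H{o}s Matching Conjecture \cite{E}. This conjecture is known for $n\ge(2s-1)k$ \cite{F13}, for $n\ge\frac53sk$ and $s\ge s_0$ \cite{FK22}, and, by a recent theorem of Chi, Sun and Wang \cite{CSW}, for $s\ge s_0(k)$.

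A $k$-uniform family has no $s$-matching exactly when any $s$ of its members cover at most $sk-1$ elements. Frankl and Kupavskii \cite{FK21} proposed to study an arbitrary bound in place of $sk-1$, and this is our subject. Let $k\le q<\min\{n,sk\}$. A family $\m F$ {\it has property $U(s,q)$} if $|A_1\cup\ldots\cup A_s|\le q$ for all $A_1,\ldots,A_s\in\m F$. Put
\[
m(n,k,s,q)=\max\Big\{|\m F|:\ \m F\subset\binom{[n]}{k},\ \m F\text{ has property }U(s,q)\Big\}.
\]
The natural candidates are the following families.

\begin{definition}
Let $t=n-q$ and $J=\big\lfloor\frac{q-k}{s-1}\big\rfloor$. For $0\le j\le J$ put
\[
\m A_j=\Big\{A\in\binom{[n]}{k}:\ |A\cap[t+sj]|\le j\Big\}.
\]
\end{definition}

Any $s$ members of $\m A_j$ leave at least $t$ elements of $[t+sj]$ uncovered, so $\m A_j$ has property $U(s,q)$. If we reverse the ground set, then $\m A_j$ becomes the family of $k$-sets with at least $k-j$ elements in $[q-sj]$. For $q=sk-1$ we thus recover the familiar families $\{A:|A\cap[si-1]|\ge i\}$, $1\le i\le k$.

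\begin{conj}[Frankl \cite{F77}; Frankl and Kupavskii \cite{FK21}]\label{conj}
For all $s\ge2$ and $k\le q<\min\{n,sk\}$,
\begin{equation}\label{eq:conj}
m(n,k,s,q)=\max_{0\le j\le J}|\m A_j|.
\end{equation}
\end{conj}

The case $q=sk-1$ is the Erd\H{o}s Matching Conjecture. The case $s=2$ is the Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK}. Frankl stated the conjecture for the complements of the sets. These form an {\it $s$-wise $t$-intersecting} family: any $s$ of them share at least $t$ elements.

For $s\ge3$, the two main general results in the literature identify ranges in which the last or the first candidate is the largest.

\begin{theorem}[Frankl and Kupavskii \cite{FK21}]\label{t:FK}
Put $r=k-J$ and $p=q-sJ$. Then $m(n,k,s,q)=|\m A_J|$, provided
\[
n\ge p+1+(s-1+f)(k-r),\qquad f=\frac{s(s-1)}{\binom pr}\sum_{l=0}^{r-1}(s-1)^{r-1-l}\binom pl.
\]
\end{theorem}

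For $p=r=1$ this bound on $n$ has order $s^2k$, and for $p=r$ we have $f\ge(s-1)^r$.

\begin{theorem}[Frankl and Wang \cite{FW24}]\label{t:FW}
If $s\ge3$ and $k\ge(2.5t)^{1/(s-1)}(q-k)$, then $m(n,k,s,q)=|\m A_0|$.
\end{theorem}

The range in which $\m A_0$ is optimal for $s=3$ was studied further in \cite{FW26}, and \cite{FK21} also treats several cases with $k\le3$ or with small $q-k$. In general, however, the maximum in \eqref{eq:conj} is attained far from both ends of the list, and there may be many candidates of nearly the same size.

In this paper, we prove Conjecture~\ref{conj} unless $n-k$, $(s-1)k$ and $q-k$ are all within an absolute constant factor of each other. In view of \cite{AK}, we only consider $s\ge3$.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $s\ge3$ and $k\le q<\min\{n,sk\}$, and assume that
\begin{equation}\label{eq:range}
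\max\{n-k,\ (s-1)k\}\ge C(q-k).
\end{equation}
Then \eqref{eq:conj} holds. Moreover, every extremal family is isomorphic to one of the families $\m A_j$.
\end{theorem}

Condition \eqref{eq:range} holds for every admissible $q$ if $n\ge Csk$, and also if $n\le k+(s-1)k/C$. Thus the whole of Conjecture~\ref{conj} holds in a linear range of the kind known for the Erd\H{o}s Matching Conjecture. Taking complements gives the following statement.

\begin{corollary}\label{cor}
Let $r\ge3$ and $n>k\ge t\ge1$, and assume that $n\ge k+C(k-t)/(r-1)$. Then the largest $r$-wise $t$-intersecting families in $\binom{[n]}{k}$ are, up to isomorphism, the largest of the families
\[
\Big\{F\in\binom{[n]}{k}:\ |F\cap[t+rj]|\ge t+(r-1)j\Big\},\qquad 0\le j\le\frac{k-t}{r-1}.
\]
\end{corollary}

For $n\le k+(k-t)/(r-1)$ the entire family $\binom{[n]}{k}$ is $r$-wise $t$-intersecting. So Corollary~\ref{cor} covers the non-trivial range of $n-k$ up to the factor $C$.

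We stress what is not achieved here. Our constant $C$ is very large. For $q=sk-1$, Theorem~\ref{t:main} is weaker than the results quoted above, and it says nothing about the Erd\H{o}s Matching Conjecture for $n$ close to $sk$. Nor does it give new cases of the non-uniform problem.

From now on, we put $M=\max_j|\m A_j|$. We deduce Theorem~\ref{t:main} from a stronger statement about shifted families (see Section~\ref{s:prelim} for the definition). It says that a nearly extremal family loses at least two sets of some $\m A_j$ for each set that it gains outside $\m A_j$.

\begin{theorem}\label{t:strong}
There is an absolute constant $C$ with the following property. Let $s\ge3$ and $k\le q<\min\{n,sk\}$, and assume \eqref{eq:range}. If $\m F\subset\binom{[n]}{k}$ is shifted, has property $U(s,q)$ and satisfies $|\m F|\ge(1-10^{-4})M$, then for some $j$ we have
\[
|\m F\setminus\m A_j|\le\tfrac12\,|\m A_j\setminus\m F|.
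\]
\end{theorem}

\section{Overview of the proof}

We use Frankl's random walk method \cite{F78,F87,F91}. A set $A$ is encoded by a walk $W_A$ that starts at $-t$, goes down by $s-1$ at each element of $A$, and goes up by $1$ at each non-element. In a shifted family with property $U(s,q)$, the sum of any $s$ walks is non-negative somewhere. In particular, every walk reaches $0$, and this can only happen at the times $t+sj$. Counting all walks that reach $0$ gives the bound $\sum_j|\m A_j|$. This can exceed $M$ by an unbounded factor, so we have to compare different members of the family with each other.

We only use $s$-tuples made of two sets, taken $a$ and $s-a$ times. Under \eqref{eq:range}, a typical walk that reaches $0$ does so at a single sharp peak, and two sharp peaks at different places are incompatible. To handle atypical walks as well, we attach to each walk an interval around its peak, whose length has an exponentially small tail. The intervals of the members of $\m F$ pairwise intersect, so they have a common point $j$. This shows that $\m F$ is close to a single $\m A_j$ (Section~\ref{s:locate}).

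The exact result comes from weighing gains against losses, a scheme also used in \cite{KS}. The idea that one extreme walk in the family restricts all the others is due to Frankl \cite{F78}. If $\m F$ misses few sets of $\m A_j$, then it contains a set $B$ whose peak is unusually low and steep. We choose $B$ and the multiplicity $a$ according to the number of missing sets, and show that even fewer sets outside $\m A_j$ are compatible with $B$ (Section~\ref{s:complete}). Letting $a$ vary is what makes the argument uniform in $s$.

\section{Preliminaries and auxiliary calculations}\label{s:prelim}

Throughout, $s\ge3$, $k\le q<\min\{n,sk\}$, and \eqref{eq:range} holds. We fix
\[
\eta=10^{-4},\qquad \delta=\eta^{12}/160,
\]
and take $C\ge2^{24}$ sufficiently large in terms of $\delta$.

It is convenient to shift towards $n$. For $x<y$, the shift $S_{xy}$ replaces $x$ by $y$ in each member $A$ of a family that contains $x$ and not $y$, unless the resulting set is already in the family. A family is {\it shifted} if no $S_{xy}$ changes it. Shifts preserve the size and property $U(s,q)$, and finitely many shifts make any family shifted \cite{F87}.

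We write $A(x)=|A\cap[x]|$. The next lemma is usually stated for the complements of the sets; see \cite[Section~2]{FW24} for a proof.

\begin{lemma}[Frankl \cite{F87}]\label{l:frankl}
Let $\m F\subset\binom{[n]}{k}$ be shifted and have property $U(s,q)$. Then for any $A_1,\ldots,A_s\in\m F$, not necessarily distinct, there is $x\in[n]$ such that $A_1(x)+\ldots+A_s(x)\le x-t$.
\end{lemma}

Define $W_A(x)=x-t-sA(x)$ for $0\le x\le n$. By Lemma~\ref{l:frankl}, for all $A,B\in\m F$ and $1\le a\le s$ there is $x\in[n]$ such that
\begin{equation}\label{eq:pair}
aW_A(x)+(s-a)W_B(x)\ge0,
\end{equation}
or, equivalently, $aA(x)+(s-a)B(x)\le x-t$. For $0\le j\le J$ put
\[
N_j=t+sj,\qquad L_j=n-N_j=q-sj,\qquad k_j=k-j,
\]
\[
\m B_j=\Big\{A\in\binom{[n]}{k}:A(N_j)=j\Big\}\subset\m A_j,\qquad b_j=|\m B_j|=\binom{N_j}{j}\binom{L_j}{k_j}\le M.
\]
Note that $1\le k_j\le L_j<sk_j$, and that $0\le L_J-k_J\le s-2$. The walk $W_A$ starts below $0$ and rises by unit steps. Hence \eqref{eq:pair} with $a=s$ shows that it takes the value $0$, that is,
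\begin{equation}\label{eq:cover}
\m F\subset\m B_0\cup\ldots\cup\m B_J.
\end{equation}

For $A\in\m B_j$, we call $A\cap[N_j]$ the {\it head} and $A\setminus[N_j]$ the {\it tail} of $A$. If $A$ is uniformly random in $\m B_j$, then they are independent and uniform. We measure how sparse the head is and how dense the tail is by
\[
\alpha_j=\frac{(s-1)j}{N_j-j}=\frac{(s-1)j}{t+(s-1)j},\qquad
\beta_j=\frac{L_j-k_j}{(s-1)k_j}=1-\frac{sk-q}{(s-1)k_j}.
\]
Both lie in $[0,1)$. The sequence $\alpha_j$ increases and is at most $\frac{q-k}{n-k}$. The sequence $\beta_j$ decreases and is at most $\frac{q-k}{(s-1)k}$. Thus \eqref{eq:range} gives
\begin{equation}\label{eq:dich}
\alpha_j\le1/C\ \text{ for all }j,\qquad\text{or}\qquad\beta_j\le1/C\ \text{ for all }j.
\end{equation}
We will also use that $\alpha_j\le sj/N_j\le\frac32\alpha_j$.

The first calculation shows that few walks climb high.

\begin{lemma}\label{l:high}
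For $0\le j\le J$ and an integer $d\ge0$, at most $C^{-d}M$ sets $A\in\binom{[n]}{k}$ satisfy $W_A(N_j)\ge sd$.
\end{lemma}

\begin{proof}
Let $b(i)=\binom{N_j}{i}\binom{L_j}{k-i}$. Take $1\le i\le j$. If $b(i)=0$, then $b(i-1)=0$. Otherwise, by \eqref{eq:dich},
\[
\frac{b(i-1)}{b(i)}=\frac{i}{N_j-i+1}\cdot\frac{L_j-k+i}{k-i+1}\le\alpha_j\beta_j\le\frac1C.
\]
The number in question is $\sum_{i\le j-d}b(i)\le C^{-d}\sum_{i\le j}b(i)=C^{-d}|\m A_j|$.
\end{proof}

Condition \eqref{eq:dich} controls only one of $\alpha_j$ and $\beta_j$. The next lemma shows that, for the indices that matter, the other one is small as well, unless the tail is very short.

\begin{definition}
An index $j$ is {\it typical} if $\alpha_j\le\delta$ and one of the following holds:
\begin{itemize}
\item[(T1)] $j<J$ and $\beta_j\le\delta$;
\item[(T2)] $j=J-1$, $\beta_j>\delta$ and $L_J\le\delta s$;
\item[(T3)] $j=J$.
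\end{itemize}
\end{definition}

\begin{lemma}\label{l:typical}
The sum of $b_j$ over all indices $j$ that are not typical is at most $\delta M$.
\end{lemma}

\begin{proof}
A random $i$-subset of an $L$-set meets a given $s$-subset in exactly one element with probability
\[
\pi(L,i)=\frac{si}{L}\cdot\frac{\binom{L-s}{i-1}}{\binom{L-1}{i-1}}
=\frac{si}{L}\prod_{l=0}^{s-2}\Big(1+\frac{i-1}{L-i-l}\Big)^{-1}.
\]
Let $j<J$. Counting $\m B_j\cap\m B_{j+1}$ in two ways, we get
\begin{equation}\label{eq:ratio}
b_j\,\pi(L_j,k_j)=b_{j+1}\,\pi(N_{j+1},j+1).
\end{equation}
For $L=N_{j+1}$ and $i=j+1$ we have $L-i-l>(s-1)(i-1)$, so the product lies between $1/e$ and $1$. Therefore,
\begin{equation}\label{eq:headpi}
\alpha_{j+1}/e\le\pi(N_{j+1},j+1)\le\tfrac32\alpha_{j+1}.
\end{equation}
In the rest of the proof, $L=L_j$ and $i=k_j$. Note that $i\ge2$, $L-i\ge s-1$, and $\frac{i}{L-i}=\frac1{(s-1)\beta_j}$.

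Assume first that $\beta_j\le1/C$ for all $j$. Using $i-1\ge i/2$ and $s\ge3$, we obtain
\[
\pi(L,i)\le\frac{3}{2\beta_j}\Big(1+\frac1{2(s-1)\beta_j}\Big)^{-(s-1)}
\le\frac3{2\beta_j}\Big(1+\frac1{4\beta_j}\Big)^{-2}\le24\beta_j.
\]
The indices that are not typical are those with $\alpha_j>\delta$. They form a final segment of $[1,J]$. By \eqref{eq:ratio} and \eqref{eq:headpi}, each of them satisfies $b_j\le\frac{24e}{C\delta}b_{j-1}$. Summing the geometric series proves the lemma for large $C$.

Assume now that $\alpha_j\le1/C$ for all $j$. Then the indices that are not typical form an initial segment of $[0,J-1]$. Let $j$ be one of them, so that $\beta_j>\delta$. Recall that $si/L\ge1$. If $j\le J-2$, then $L-i\ge2(s-1)$, so $L-i-l\ge(L-i)/2$ and
\[
\pi(L,i)\ge e^{-2/\beta_j}\ge e^{-2/\delta}.
\]
If $j=J-1$, then $L-i<2(s-1)$, so $i<2/\delta$. Moreover, $L-s=L_J>\delta s$ and $L_J\ge i-1$. The bounds $(u/v)^v\le\binom uv\le(eu/v)^v$ give
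\[
\pi(L,i)\ge\Big(\frac{L_J}{e(L_J+s)}\Big)^{i-1}\ge(\delta/6)^{2/\delta}.
\]
In both cases, \eqref{eq:ratio} and \eqref{eq:headpi} yield $b_j\le\frac3{2C}(6/\delta)^{2/\delta}b_{j+1}$, and we again sum a geometric series.
\end{proof}

Finally, we describe the shape of a random walk from $\m B_j$. For $A\in\m B_j$, put
\[
H(z)=|A\cap[N_j-z+1,N_j]|,\qquad R(z)=|A\cap[N_j+1,N_j+z]|.
\]
Then $W_A(N_j-z)=sH(z)-z$ and $W_A(N_j+z)=z-sR(z)$. Define the non-negative numbers
\[
U=U_j(A)=\max_{0\le z\le N_j}\big(sH(z)-z/2\big),\qquad
V=V_j(A)=\max_{0\le z\le L_j}\big(2z-sR(z)\big).
\]
They are chosen so that
\begin{equation}\label{eq:tent}
W_A(x)\le U-\frac{N_j-x}{2}\ \text{ for }x\le N_j,\qquad
W_A(x)\le V-(x-N_j)\ \text{ for }x\ge N_j.
\end{equation}
In the next two lemmas, $A$ is uniformly random in $\m B_j$ and $d$ is a positive integer.

\begin{lemma}\label{l:head}
Assume that $\alpha_j\le\delta$. Then
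\begin{itemize}
\item[(i)] $\Prob\big(U>(d-1)s/4\big)\le2\eta^d$;
\item[(ii)] $\Prob\big(U=0\text{ and }H(sh)=0\big)\ge2^{-1-h/4}$ for every integer $h\in[0,j]$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $N=N_j$, so that $sj/N\le\frac32\delta$.

(i) Suppose that $sH(z)-z/2>(d-1)s/4$, and put $i=H(z)$. Then $i\ge d/4$ and $z<2si$. So the head has at least $i$ elements among the last $2si$ positions of $[N]$. For a given $i\ge1$, this has probability at most
\[
\binom{2si}{i}\Big(\frac jN\Big)^i\le\Big(\frac{2esj}{N}\Big)^i\le(9\delta)^i\le\eta^{4i}.
\]
It remains to sum over $i\ge d/4$.

(ii) Since $sh\le sj\le N/2$, we have
\[
\Prob\big(H(sh)=0\big)\ge(1-2j/N)^{sh}\ge(1-3\delta)^h\ge2^{-h/4}.
\]
Conditioned on this event, the head is a uniform $j$-subset of $[N-sh]$. The calculation from (i), with $2j/N$ in place of $j/N$, bounds the conditional probability of $U>0$ by $\sum_{i\ge1}(18\delta)^i\le1/2$.
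\end{proof}

\begin{lemma}\label{l:tail}
Assume that $\beta_j\le\delta$. Then $\Prob(V\ge ds/4)\le2\eta^d$.
\end{lemma}

\begin{proof}
Cut $[N_j+1,n]$ into consecutive blocks of length $w=\lceil s/20\rceil$, ignoring the remainder. Call a block {\it empty} if it is disjoint from $A$. We have
\[
\Big(1-\frac{k_j}{L_j}\Big)^w\le\frac{L_j-k_j}{wk_j}=\frac{(s-1)\beta_j}{w}\le20\delta.
\]
So any $i$ given blocks are all empty with probability at most $(20\delta)^i$.

Suppose that $2z-sR(z)\ge ds/4$. Then $z\ge ds/8$ and $R(z)\le2z/s$. Put $y=\lfloor z/w\rfloor$. If $s\le20$, then $y=z\ge3d/8$ and $R(z)\le2y/3$. If $s>20$, then $w<s/10$, so $y\ge d$ and $R(z)\le4yw/s\le2y/5$. In both cases $y\ge d/4$, and at least $y/3$ of the first $y$ blocks are empty. The probability that such $y$ exists is at most
\[
\sum_{y\ge d/4}2^y(20\delta)^{y/3}=\sum_{y\ge d/4}\eta^{4y}\le2\eta^d.\qedhere
\]
\end{proof}

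\section{Locating a large family}\label{s:locate}

In this section and in the proof of Theorem~\ref{t:strong}, $\m F\subset\binom{[n]}{k}$ is a shifted family with property $U(s,q)$ and $|\m F|\ge(1-\eta)M$. We first show that $\m F$ is concentrated on a single $\m B_j$.

\begin{lemma}\label{l:locate}
There is a typical index $j$ such that $|\m F\cap\m B_j|\ge(1-10\eta)M$.
\end{lemma}

We deduce it from the following technical lemma.

\begin{lemma}\label{l:radius}
For each typical $j$ there is a function $r_j:\m B_j\to\{0,1,2,\ldots\}$ such that the following holds.
\begin{itemize}
\item[(i)] For every $d\ge1$, at most $4\eta^db_j$ sets $A\in\m B_j$ satisfy $r_j(A)\ge d$.
\item[(ii)] If $j<j'$ are typical, $A\in\m F\cap\m B_j$ and $B\in\m F\cap\m B_{j'}$, then
\[
j'-j\le r_j(A)+r_{j'}(B).
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:locate} using Lemma~\ref{l:radius}]
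Consider the intervals $[j-r_j(A),j+r_j(A)]$, where $j$ is typical and $A\in\m F\cap\m B_j$. By (ii), any two of them intersect. Hence some integer $j_0$ lies in all of them. By (i), for every typical $j\ne j_0$ we have
\[
|\m F\cap\m B_j|\le4\eta^{|j-j_0|}M.
\]
Together with Lemma~\ref{l:typical}, this shows that the indices that are not typical, and the typical ones different from $j_0$, contribute at most
\[
\Big(\delta+\frac{8\eta}{1-\eta}\Big)M\le9\eta M
\]
to the sum $\sum_j|\m F\cap\m B_j|$. By \eqref{eq:cover}, this sum is at least $(1-\eta)M$. So $j_0$ is a typical index, and $|\m F\cap\m B_{j_0}|\ge(1-10\eta)M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:radius}]
For $A\in\m B_j$ we first define a number $\rho_j(A)$ that depends only on the tail.
\begin{itemize}
\item In case (T1), $\rho_j(A)=\lfloor4V/s\rfloor$.
\item In case (T2), $\rho_j(A)=0$ if $R(s-4L_J-4)\ge2$, and $\rho_j(A)=1$ otherwise.
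\item In case (T3), $\rho_j(A)=0$.
\end{itemize}
Put $r_j(A)=\max\{\lceil4U/s\rceil,\rho_j(A)\}$. We claim that, for random $A\in\m B_j$,
\begin{equation}\label{eq:rho}
\Prob(\rho_j(A)\ge d)\le2\eta^d\qquad\text{for all }d\ge1.
\end{equation}
In case (T1), this is Lemma~\ref{l:tail}. In case (T2), the tail has $k_j\ge2$ elements among $s+L_J$ positions. Since $1\le L_J\le\delta s$, at most $5L_J+4\le9\delta s$ positions lie beyond the first $s-4L_J-4$. Picking two elements of the tail at random, we see that $\rho_j(A)=1$ with probability at most $18\delta\le2\eta$. Case (T3) is trivial. Part (i) follows from \eqref{eq:rho} and Lemma~\ref{l:head}(i).

We turn to (ii). Put $N=N_j$, $N'=N_{j'}$ and $D=N'-N=s(j'-j)$. Write $U_A=U_j(A)$, $V_A=V_j(A)$ and $U_B=U_{j'}(B)$. Besides \eqref{eq:tent}, we use the trivial bound $W_B(x)\le x-N'$ for $x\ge N'$. Since $j<J$, the index $j$ satisfies (T1) or (T2).

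Assume (T1). Apply \eqref{eq:pair} with $a=\lceil s/2\rceil$, and put $c=s-a$, so that $c\le a\le2c$. There are three possibilities for $x$.
\begin{itemize}
\item If $x\le N$, then $0\le aU_A+c(U_B-D/2)$.
\item If $x=N+z$ with $0\le z\le D$, then
\[
0\le a(V_A-z)+c\Big(U_B-\frac{D-z}{2}\Big)\le aV_A+c(U_B-D/2).
\]
\item If $x=N'+z$ with $z\ge0$, then $0\le a(V_A-D-z)+cz$, and so $D\le V_A$.
\end{itemize}
In each case $D\le2U_B+4\max\{U_A,V_A\}$. Dividing by $s$, we get
\[
j'-j-r_{j'}(B)\le\frac4s\max\{U_A,V_A\}.
\]
The left-hand side is an integer, so it is at most $r_j(A)$.

Assume (T2). Then $j'=J$ and $D=s$, and we only have to rule out $r_j(A)=r_J(B)=0$. Suppose that this happens. Put $a=L_J+1\le2\delta s$ and $c=s-a\ge s/2$. Then $U_A=U_B=0$, and $A$ has at least two elements in $[N+1,N+s-4a]$. We check that $aW_A(x)+cW_B(x)<0$ for every $x$, which contradicts \eqref{eq:pair}.
\begin{itemize}
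\item If $x<N$, then both walks are negative at $x$.
\item If $N\le x<N'-4a$, then $W_A(x)<s$ and $W_B(x)<-2a$. The sum is less than $as-2ac\le0$.
\item If $N'-4a\le x<N'$, then $W_A(x)<-s$ and $W_B(x)<0$.
\item If $x=N'+z$ with $0\le z\le L_J$, then $W_A(x)\le z-s$ and $W_B(x)\le z$. The sum is at most $s(z-a)<0$.\qedhere
\end{itemize}
\end{proof}

\section{Proofs of Theorems~\ref{t:strong} and~\ref{t:main}}\label{s:complete}

Let $j$ be the index given by Lemma~\ref{l:locate}. We abbreviate $N=N_j$ and $L=L_j$, and put
\[
\lambda=\frac{|\m B_j\setminus\m F|}{b_j},\qquad p=\frac{k_j}{L}.
\]
Since $b_j\le M$, Lemma~\ref{l:locate} gives $\lambda\le10\eta$ and $M\le2b_j$. Also, $1/s<p\le1$. To prove Theorem~\ref{t:strong}, it is enough to show that
\begin{equation}\label{eq:goal}
|\m F\setminus\m A_j|\le\lambda b_j/2.
\end{equation}

Let $a$ be the least positive integer with $ap\ge32\lambda$, and put $c=s-a$. Then
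\begin{equation}\label{eq:a}
a=1\qquad\text{or}\qquad ap<64\lambda<1/10.
\end{equation}
In both cases $a\le s/2$ and $ap\le1$. Put
\[
y=ap/\lambda\ge32,\qquad h=\min\{j,\lceil\log_2y\rceil\},
\]
with the convention that $y=\infty$ and $h=j$ if $\lambda=0$. We begin by finding a member of $\m F$ with a steep peak.

\begin{lemma}\label{l:witness}
There is a set $B\in\m F\cap\m B_j$ whose head satisfies $U=0$ and $H(sh)=0$, and whose tail satisfies
\begin{equation}\label{eq:T}
z<a+cR(z)\qquad\text{for all }0\le z\le L.
\end{equation}
\end{lemma}

\begin{proof}
Take $B$ uniformly at random in $\m B_j$. Let $E$ be the event that
\[
R(z)>2z/s-1\qquad\text{for all }z\text{ with }s\le z\le L.
\]
We claim that $\rho_j(B)=0$ implies $E$. In case (T1), this follows from $V<s$. In case (T2), we have $R(z)\ge2$ and $z\le(1+\delta)s$. In case (T3), we have $L-k_j\le s-2$, so $R(z)\ge z-s+2>2z/s-1$. By \eqref{eq:rho}, we conclude that $\Prob(E)\ge1/2$.

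The conditional probability of $E$ given $R(a)=i$ does not decrease with $i$. Indeed, we can couple the cases $i$ and $i+1$ by deleting a random element of the tail beyond the first $a$ positions, and then no $R(z)$ with $z\ge a$ decreases. Since $ap\le1$, we get
\[
\Prob\big(E\text{ and }R(a)\ge1\big)\ge\tfrac12\Prob\big(R(a)\ge1\big)\ge\tfrac12\big(1-(1-p)^a\big)\ge ap/4.
\]
These two events imply \eqref{eq:T}. This is trivial for $z<a$. For $a\le z<s$ we have $a+cR(z)\ge s>z$. For $z\ge s$ we use $c\ge s/2$ to get
\[
\frac{z-a}{c}=1+\frac{z-s}{c}\le\frac{2z}{s}-1<R(z).
\]

The head is independent of the tail. By Lemma~\ref{l:head}(ii), the set $B$ satisfies the required conditions on the head and the tail with probability at least $2^{-3-h/4}ap$. If $\lambda=0$, then this is enough, since $\m B_j\subset\m F$. Otherwise $2^h\le2y$, and the probability is at least
\[
\frac{\lambda y}{8(2y)^{1/4}}>\lambda,
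\]
because $y\ge32$. So one of these sets $B$ belongs to $\m F$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{t:strong}.

\begin{lemma}\label{l:gain}
Inequality \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Fix $B$ as in Lemma~\ref{l:witness}. Let $A\in\m F\setminus\m A_j$, so that $A(N)\ge j+1$. By \eqref{eq:pair}, there is $x$ with
\begin{equation}\label{eq:AB}
aA(x)+cB(x)\le x-t.
\end{equation}
If $x=N+z$ with $z\ge0$, then, by \eqref{eq:T} applied to the tail of $B$,
\[
aA(x)+cB(x)\ge sj+a+cR(z)>sj+z=x-t.
\]
Therefore, $x<N$. We consider two cases and show that each of them accounts for at most $\lambda b_j/4$ sets $A$.

\medskip
{\it Case 1: $N-sh\le x<N$.} Here $B(x)=j$, and \eqref{eq:AB} reads $aA(x)\le aj-(N-x)$. With $d=\lceil(N-x)/a\rceil\in[1,j]$, we obtain
\[
A(N-ad)\le A(x)\le j-d.
\]
If $a=1$, then this gives $A(N)\le j$, which is false. So $a\ge2$, and \eqref{eq:a} gives $ap<64\lambda<1/10$.

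Write $A(N)=j+f$, where $f\ge1$. Then $A$ has at least $d+f$ elements among the last $ad$ positions of $[N]$. For given $d$ and $f$, the number of such sets is at most
\begin{align*}
\binom{ad}{d+f}\binom{N}{j-d}\binom{L}{k_j-f}
&\le b_j\,\frac{(ad)^{d+f}}{(d+f)!}\Big(\frac{j}{N-j}\Big)^d\Big(\frac{k_j}{L-k_j}\Big)^f\\
&\le b_j\,\frac{d^{d+f}}{(d+f)!}\,\delta^d(2ap)^f.
\end{align*}
In the second line we used $\frac{aj}{N-j}\le\alpha_j\le\delta$ and $\frac{k_j}{L-k_j}=\frac p{1-p}\le2p$. Since $2ap\le1$, the sum over all $d,f\ge1$ is at most
\[
2ap\,b_j\sum_{d\ge1}(e\delta)^d\le128\lambda\cdot3\delta\,b_j\le\lambda b_j/4.
\]

{\it Case 2: $x<N-sh$.} Since $U_j(B)=0$, inequalities \eqref{eq:tent} and \eqref{eq:AB} give
\[
W_A(x)\ge-\frac ca\,W_B(x)\ge\frac{s(N-x)}{4a}>0.
\]
In particular, $x>t=N-sj$, and so $h<j$. Hence $\lambda>0$ and $h=\lceil\log_2y\rceil\ge5$.

Choose $d\in[h,j-1]$ such that $N_{j-d-1}\le x<N_{j-d}$. Then $N-x>sd$, and
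\[
W_A(N_{j-d-1})>W_A(x)-s>s\Big(\frac{sd}{4a}-1\Big).
\]
The left-hand side is a multiple of $s$, so it is at least $s\lfloor\frac{sd}{4a}\rfloor$. As $\frac{sd}{4a}\ge\frac52$, we have $\lfloor\frac{sd}{4a}\rfloor\ge\frac{sd}{8a}$. By Lemma~\ref{l:high} and $C\ge2^{24}$, the number of sets $A$ in this case is at most
\[
\sum_{d\ge h}C^{-sd/(8a)}M\le\sum_{d\ge h}8^{-sd/a}M\le2\cdot8^{-sh/a}M.
\]
Both $h$ and $s/a$ are at least $2$, so $sh/a\ge h+s/a$. Using $2^h\ge y$ and $p>1/s$, we get
\[
8^{-sh/a}\le8^{-h}\,8^{-s/a}\le\frac1{y^3}\cdot\frac as\le\frac{ap}{y^3}=\frac{\lambda}{y^2}.
\]
Since $M\le2b_j$ and $y\ge32$, this case contributes at most $4\lambda b_j/y^2\le\lambda b_j/4$ sets.
\end{proof}

We now derive Theorem~\ref{t:main}. Let $\m F$ be any family with property $U(s,q)$ and $|\m F|\ge M$, and let $\m F'$ be a shifted family obtained from it by a sequence of shifts. By Theorem~\ref{t:strong}, for some $j$ we have
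\[
M\le|\m F'|\le|\m A_j|-\tfrac12|\m A_j\setminus\m F'|.
\]
Hence $\m F'=\m A_j$ and $|\m F|=M$, which proves \eqref{eq:conj}. The statement about extremal families follows by undoing the shifts one at a time with the help of the last lemma. Its proof is a connectivity argument of the kind used in \cite{AK}.

\begin{lemma}\label{l:unshift}
If $\m F\subset\binom{[n]}{k}$ has property $U(s,q)$ and $S_{uv}(\m F)$ is isomorphic to $\m A_j$, then so is $\m F$.
\end{lemma}

\begin{proof}
Write $S_{uv}(\m F)=\m G=\{A:|A\cap X|\le j\}$, where $|X|=N_j$. The families $\m F$ and $\m G$ agree on the sets that contain both or neither of $u,v$. For each $(k-1)$-set $Z$ avoiding $u,v$, they contain the same number of the two sets $Z\cup\{u\}$, $Z\cup\{v\}$. We only use these two facts, which are symmetric in $u$ and $v$. If $X$ contains both or neither of $u,v$, then $\m F=\m G$. So assume that $u\in X$ and $v\notin X$.

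Put $X'=X\setminus\{u\}$, $Y=[n]\setminus(X\cup\{v\})$ and $i=k_j$. Then $|X'|\ge sj$ and $i-1\le|Y|=L_j-1\le si-2$. Let $\m Z$ consist of the sets with $j$ elements in $X'$ and $i-1$ elements in $Y$. For $Z\in\m Z$, exactly one of $Z\cup\{u\}$ and $Z\cup\{v\}$ lies in $\m F$, and we colour $Z$ by $u$ or $v$ accordingly. For all other $Z$, both or neither of them lie in $\m F$. If all of $\m Z$ has the same colour, then $\m F$ is $\m G$ or its image under the transposition of $u$ and $v$.

Call $Z,Z'\in\m Z$ {\it linked} if $Z\cap Z'\cap X'=\emptyset$ and $|Y\setminus(Z\cup Z')|\le(s-2)i$. We claim that linked sets have the same colour. Suppose that $Z\cup\{u\}$ and $Z'\cup\{v\}$ both lie in $\m F$. Choose $s-2$ pairwise disjoint $j$-subsets of $X'\setminus(Z\cup Z')$. If $|Y|\ge i$, extend each of them by $i$ elements of $Y$, so that the extensions cover $Y\setminus(Z\cup Z')$. These sets lie in $\m G$ and avoid $u,v$, so they lie in $\m F$. If $|Y|=i-1$, extend each of them by $Y$ and by one of $u,v$ to a member of $\m F$. In both cases we obtain $s$ members of $\m F$ whose union has $sj+2+|Y|=q+1$ elements, a contradiction.

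Finally, suppose that $Z,Z''\in\m Z$ differ by exchanging a single element. Form $Z'$ from $j$ elements of $X'\setminus(Z\cup Z'')$ and $i-1$ elements of $Y$, taking as many of the latter as possible outside $Z\cup Z''$. This is possible, since $|X'|\ge3j$. Each of $Z\cup Z'$ and $Z''\cup Z'$ misses at most $\max\{1,|Y|-2(i-1)\}\le(s-2)i$ elements of $Y$. So $Z'$ is linked to both $Z$ and $Z''$, and these two sets have the same colour. Any two members of $\m Z$ are connected by such exchanges, and thus all of $\m Z$ has the same colour.
\end{proof}

\end{document}
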